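\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\hdim}{\dim_H}

\begin{document}

\title[Sharp predictable embedding theorems]{Sharp predictable embedding theorems and the Schroer--Sauer--Ott--Yorke conjecture for $C^1$-generic diffeomorphisms}
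\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The predictable embedding theorem of Bara\'nski, Gutman and \'Spiewak says that $k$ time-delayed measurements of a prevalent observable almost surely reconstruct and predict an injective Lipschitz system when $k$ exceeds the Hausdorff dimension of the measure $\mu$. We replace this condition by a necessary and sufficient one, which applies also in the critical dimension and, for invariant measures, to non-injective maps. For observables that are generic in the sense of Baire in the Lipschitz or $C^1$ topology, we show that the threshold is different: for bi-Lipschitz systems it is the dimension of the decomposability bundle of $\mu$. Finally, we prove that this bundle vanishes for every invariant measure of a $C^1$-generic diffeomorphism. Hence the Schroer--Sauer--Ott--Yorke predictability conjecture holds in its original form for $C^1$-generic diffeomorphisms and $C^1$-generic observables, and one measurement is enough.
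\end{abstract}

\maketitle

\section{Introduction}

\subsection{General background}
Throughout the paper $X\subset\R^N$ is compact, $T\colon X\to X$ is Lipschitz and $\mu$ is a Borel probability measure on $X$. An \emph{observable} $h\colon X\to\R$ and an integer $k\ge1$ give the \emph{delay coordinate map} and the distribution of the measurements,
\[
\phi=\phi_{h,k}=(h,h\circ T,\ldots,h\circ T^{k-1}),\qquad \nu=\nu_{h,k}=\phi_*\mu .
\]
The theorems of Takens \cite{Tak81} and Sauer, Yorke and Casdagli \cite{SYC91} make $\phi$ injective for typical $h$ once $k$ exceeds twice the dimension of $X$. Fewer measurements are needed if a set of measure zero may be ignored. We call $\phi$ \emph{almost surely injective} if it is injective on a Borel set of full $\mu$-measure. Following \cite{SSOY98}, a point $y\in\supp\nu$ is \emph{predictable} if the standard deviation of $\phi\circ T$, conditioned on $\phi\in B(y,\eps)$, tends to zero with $\eps$. We call $h$ \emph{almost surely $k$-predictable} if $\nu$-almost every point is predictable.

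The word `typical' has two standard meanings. A property is \emph{prevalent} if it holds almost surely in the sense of \cite{HSY92}, as in \cite{SYC91}. It is \emph{generic} if it holds on a residual set, as in \cite{Tak81}. We treat both.

\subsection{The predictability conjecture and earlier results}
Let $T$ be a diffeomorphism of a compact manifold and $\mu$ a \emph{natural measure}, that is, the limit distribution of Lebesgue-almost every orbit in the basin of an attractor. Schroer, Sauer, Ott and Yorke \cite{SSOY98} conjectured that a generic observable is almost surely $k$-predictable whenever $k$ exceeds the information dimension of $\mu$. We call this the \emph{SSOY conjecture}. Write $\Per_p=\{x:T^px=x\}$. Building on \cite{BGS20}, Bara\'nski, Gutman and \'Spiewak proved the following.

\begin{thm}[{\cite[Theorem 1.7]{BGS22}}]\label{thm:old}
Suppose that $T$ is injective, $k>\hdim\mu$ and $\hdim(\mu|_{\Per_p})<p$ for $p<k$. Then for a prevalent Lipschitz observable $h$, the map $\phi_{h,k}$ is almost surely injective and $h$ is almost surely $k$-predictable.
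\end{thm}

They deduced the SSOY conjecture for ergodic measures, disproved it for a particular diffeomorphism, and asked whether it holds for $C^r$-generic diffeomorphisms \cite[Remark~1.12]{BGS22}. In \cite{BGS24a} they showed that predictability, though not injectivity, needs only $k>\hdim\mu$. In \cite{BGS24b} they showed that for invariant aperiodic measures both conclusions fail prevalently when $k<\hdim\mu$. See \cite{Spi25,Spi26} for later developments. These results leave out the critical case $k=\hdim\mu$ (unless $\mu\perp\mH^k$), the reconstruction of non-injective systems, and the question on generic diffeomorphisms.

\subsection{Main results}
Let $\nu=\nu^a+\nu^s$ be the decomposition of $\nu$ into its absolutely continuous and singular parts with respect to the Lebesgue measure $\Leb_k$. A set is \emph{$k$-rectifiable} if it is covered by countably many Lipschitz images of $\R^k$. We say that $\mu$ \emph{has a $k$-rectifiable part} if $0\ne\mu|_R\ll\mH^k$ for some $k$-rectifiable Borel set $R$.

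\begin{thm}[{\bf Predictable embedding theorem for prevalent observables}]\label{thm:prev}
For a prevalent Lipschitz observable $h$ the following hold.
\begin{enumerate}[$(a)$]
\item $\nu^s$-almost every point is predictable.
\item Suppose that $T$ is injective or $\mu$ is invariant. If $\nu\perp\Leb_k$ and $(\phi_{h,p})_*(\mu|_{\Per_p})\perp\Leb_p$ for $p<k$, then $\phi$ is almost surely injective.
\item Suppose that $T$ is bi-Lipschitz or $\mu$ is invariant, $\mu(\Per_p)=0$ for $p\le k$, and $\mu$ has no $k$-rectifiable part. Then $\nu^a$-almost every point is non-predictable.
\end{enumerate}
\end{thm}

Lipschitz maps do not raise dimension, so (a) and (b) contain Theorem~\ref{thm:old} and the predictability theorem of \cite{BGS24a} quoted above. By (b), Theorem~\ref{thm:old} holds for \emph{all} Lipschitz maps when $\mu$ is invariant. We also obtain a criterion valid for every $k$.

\begin{thm}[{\bf Criterion for prevalent observables}]\label{thm:crit}
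Suppose that $T$ is bi-Lipschitz or $\mu$ is invariant, and $\mu(\Per_p)=0$ for $p\le k$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\phi_{h,k}$ is almost surely injective for a prevalent Lipschitz $h$.
\item A prevalent Lipschitz $h$ is almost surely $k$-predictable.
\item $\nu_{h,k}\perp\Leb_k$ for a prevalent Lipschitz $h$.
\end{enumerate}
If $\mu$ is carried by a set of $\sigma$-finite measure $\mH^k$, they hold if and only if $\mu$ has no $k$-rectifiable part.
\end{thm}

\begin{ex}
Let $X$ be the solenoid attractor of $(t,z)\mapsto(3t,z/3+e^{2\pi it})$ on $\R/\Z\times\{|z|\le2\}$. Its natural measure $\mu$ is comparable to $\mH^2|_X$, so $k=2$ is critical. The conditional measures on the slices $t=\mathrm{const}$ are comparable to $\mH^1$. At every scale a slice splits into three pieces separated by proportional gaps, so it meets each $1$-rectifiable set in length zero. Almost every slice of a $2$-rectifiable set is $1$-rectifiable. Hence $\mu$ has no $2$-rectifiable part, and two measurements suffice.
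\end{ex}

For generic observables the Hausdorff dimension is no longer the threshold. Its place is taken by the \emph{decomposability bundle} $V(\mu,x)\subset\R^N$ of Alberti and Marchese, which is spanned by the directions in which a part of $\mu$ decomposes into length measures on pieces of curves (see Subsection~\ref{subsec:V}).

\begin{thm}[{\bf Predictable embedding theorem for generic observables}]\label{thm:gen}
Let $T$ be bi-Lipschitz and $\mO=\Lip(X)$, or let $T$ be a $C^1$-diffeomorphism of a closed smooth submanifold $X\subset\R^N$ and $\mO=C^1(X)$. Suppose $\mu(\Per_p)=0$ for $p\le k$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $\phi_{h,k}$ is almost surely injective for a generic $h\in\mO$.
\item A generic $h\in\mO$ is almost surely $k$-predictable.
\item $\nu_{h,k}\perp\Leb_k$ for a generic $h\in\mO$.
\item $k>\dim V(\mu,x)$ for $\mu$-almost every $x$.
\end{enumerate}
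For $(iv)\Rightarrow(i)$ it is enough that $\mu(\Per_p)=0$ for $p<k$.
\end{thm}

One always has $\dim V(\mu,x)\le\hdim\mu$ almost everywhere (Lemma~\ref{lem:ac}), and the gap can be arbitrarily large. For example, a product of linear horseshoes is a product of Lebesgue-null subsets of $\R$, so every measure on it has $V=\{0\}$. One generic measurement then reconstructs the state, whatever the dimension. Our last theorem says that this is the typical situation in the $C^1$ topology.

\begin{thm}[{\bf Invariant measures of generic diffeomorphisms}]\label{thm:diff}
Let $M\subset\R^N$ be a closed smooth manifold. For a $C^1$-generic diffeomorphism $T$ of $M$, every $T$-invariant Borel probability measure $\mu$ satisfies $V(\mu,x)=\{0\}$ almost everywhere.
\end{thm}

Theorem~\ref{thm:gen} with $k=1$ now gives the following.

\begin{cor}[{\bf SSOY conjecture for $C^1$-generic diffeomorphisms}]\label{cor:ssoy}
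Let $T$ be a $C^1$-generic diffeomorphism of a closed manifold $M$, and let $\mu$ be a natural measure or any other invariant probability measure. Then a generic $h\in C^1(M)$ is injective on a set of full $\mu$-measure. In particular, it is almost surely $k$-predictable for every $k\ge1$.
\end{cor}

\begin{rem}
Corollary~\ref{cor:ssoy} answers the question of \cite{BGS22} for $r=1$, with `generic observable' understood in the sense of Baire. The genericity of $T$ cannot be dropped, by the counterexample in \cite[Section~4]{BGS22}. We do not settle the question for $r\ge2$, or for prevalent observables. Also, when $\hdim\mu=k$ and $\mu$ is not carried by a set of $\sigma$-finite measure $\mH^k$, we do not have a description of condition (iii) of Theorem~\ref{thm:crit} in terms of $\mu$ alone.
\end{rem}

\begin{rem}[{\bf Related work}]
For orthogonal projections, with no dynamics, the counterparts of Theorems~\ref{thm:prev} and~\ref{thm:crit} are due to Tasso \cite{Tas25}. Our Lemma~\ref{lem:planar} is essentially a planar case of his results, and reducing to the plane is in the spirit of White \cite{Whi98}. Theorem~\ref{thm:gen} relies on the width functions of \cite{AM16}, which we use as in \cite{DM24}. Bate \cite{Bat20} and Tak\'a\v c \cite{Tac26} proved collapsing theorems for typical $1$-Lipschitz maps, whereas our perturbations must have small derivative. Theorem~\ref{thm:diff} strengthens, for diffeomorphisms, the theorem of Avila and Bochi \cite{AB06} that a $C^1$-generic map has no absolutely continuous invariant probability. The idea of compressing mass into thin slabs along a tower is theirs. For singular physical measures of $C^1$-generic hyperbolic systems see \cite{CQ01,Qiu11}.
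\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:prev} and~\ref{thm:crit} are proved in Section~\ref{sec:prev}, Theorem~\ref{thm:gen} in Section~\ref{sec:gen}, and Theorem~\ref{thm:diff} in Section~\ref{sec:diff}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional measures}
Let $\mu_y$ be the conditional measures of $\mu$ with respect to $\phi$. For $\nu$-almost every $y$, the measure $\mu_y$ is the weak-$^*$ limit of $\mu$ conditioned on $\phi\in B(y,\eps)$ \cite{Sim12}, and $y$ is predictable if and only if $h\circ T^k$ is constant $\mu_y$-almost everywhere \cite[Corollary~3.3]{BGS22}. Put
\[
\rho=\int\mu_y\times\mu_y\,d\nu(y).
\]
Both marginals of $\rho$ equal $\mu$, and $\phi(x)=\phi(x')$ for $\rho$-almost every $(x,x')$. The map $\phi$ is almost surely injective if and only if $\rho$ is carried by the diagonal; in that case $h$ is almost surely $k$-predictable. Since $\phi_*(\mu|_U)$ has density $\mu_y(U)$ with respect to $\nu$,
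\begin{equation}\label{eq:rho}
\rho(U\times U')=0\iff\phi_*(\mu|_U)\perp\phi_*(\mu|_{U'}).
\end{equation}
We denote by $Y^s$ the Lebesgue-null set where $\nu$ has infinite density, so that $\nu^s=\nu|_{Y^s}$.

\subsection{Prevalence}
The space $\Lip(X)$ carries the norm $\|h\|_\infty+\Lip(h)$. A set is \emph{prevalent} if it contains a Borel set all of whose translates have full measure for one compactly supported probability measure. Prevalent sets are dense and closed under countable intersections \cite{HSY92}.

For each open ball $B\subset\R^N$ with rational centre and radius, fix $\psi_B\in C_c^\infty(2B)$ equal to $1$ on $B$. Enumerate the \emph{probes} $\psi_B$, $x_i\psi_B$ as $g_1,g_2,\ldots$ and choose $c_n>0$ with $\sum c_n\|g_n\|_{C^n}<\infty$. We use the law of $\sum\alpha_nc_ng_n$, where the $\alpha_n$ are independent and uniform on $[0,1]$. By Fubini's theorem, a Borel set $S$ is prevalent if there are finitely many probes $g_{n_i}$ such that for every $h$ we have $h+\sum a_ig_{n_i}\in S$ for Lebesgue-almost every $a$. The perturbations are smooth, so on a manifold this also gives prevalence in $C^r$.

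All sets of observables below are defined by countably many limits and integrals of functions which are jointly Borel in $h$ (with the supremum norm) and the space variables. Thus they are Borel.

\subsection{Cells and orbits}
Let $B_0,\ldots,B_{m-1}$ be rational balls with pairwise disjoint doubles. They define a \emph{cell of length $m$} and its \emph{companion},
\[
U=\{x:T^jx\in B_j\text{ for }0\le j<m\},\qquad U'=\Big\{x:T^jx\notin\bigcup_i2B_i\text{ for }0\le j<m\Big\}.
\]
For $a\in\R^m$ and $h_a=h+\sum a_j\psi_{B_j}$ we have
\begin{equation}\label{eq:shift}
\phi_{h_a,m}=\phi_{h,m}+a\ \text{ on }U,\qquad\phi_{h_a,m}=\phi_{h,m}\ \text{ on }U'.
\end{equation}
There are countably many cells. If $x,\ldots,T^{m-1}x$ are distinct, then $x$ lies in a cell of length $m$. If moreover none of these points is among $x',\ldots,T^{m-1}x'$, then $(x,x')\in U\times U'$ for such a cell.

The next lemma is a form of the classical fact that systems of finite entropy are countable-to-one.

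\begin{lem}\label{lem:count}
If $T$ is injective or $\mu$ is invariant, then all iterates of $T$ are countable-to-one on some Borel set $X_0$ of full measure, and almost every preperiodic point is periodic.
\end{lem}
\begin{proof}
Only the invariant case needs a proof, and there the second claim is Poincar\'e recurrence. Let $\mathcal P_n$ be the partition into dyadic cubes of side $2^{-n}$. Each of its elements meets at most $C$ elements of $T^{-1}\mathcal P_n$, with $C$ independent of $n$. The two partitions have equal entropy, so
\[
H(\mathcal P_n\mid T^{-1}\mathcal P_n)=H(T^{-1}\mathcal P_n\mid\mathcal P_n)\le\log C .
\]
Let $\mu^T_z$ be the conditional measures with respect to $T$. Further conditioning lowers entropy, so $\int-\log\mu^T_{Tx}(\mathcal P_n(x))\,d\mu\le\log C$. By monotone convergence, $X_1=\{x:\mu^T_{Tx}(\{x\})>0\}$ has full measure, and $T$ is countable-to-one on $X_1$. Take $X_0=\bigcap_{n\ge0}T^{-n}X_1$.
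\end{proof}

In the setting of the lemma, the following set is countable for every $x$:
\[
\Gamma(x)=\{x'\in X_0:T^ix'=T^jx\text{ for some }i,j\ge0\}.
\]

\subsection{Decomposability bundle}\label{subsec:V}
Consider the measurable families of $1$-rectifiable sets $E_t$ with $\int\mH^1|_{E_t}\,dt\ll\mu$. The bundle $V(\mu,\cdot)$ is the smallest Borel field of linear subspaces, up to $\mu$-null sets, which for each such family and almost every $t$ contains the tangent line of $E_t$ at $\mH^1$-almost every point \cite[\S2.6]{AM16}. We use three results from \cite{AM16}.
\begin{enumerate}[(V1)]
\item Every Lipschitz function $f$ on $\R^N$ is differentiable along $V(\mu,x)$ at $\mu$-almost every $x$ (Theorem~1.1). We denote this derivative by $d_Vf$.
\item Given such $f$ and $\eta>0$, there is $f_1\in C^1$ with $\|f_1-f\|_\infty\le\eta$, $\Lip(f_1)\le\Lip(f)+\eta$, and $|d_Vf_1-d_Vf|\le\eta$ outside a set of measure at most $\eta$ (Proposition~8.1).
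\item Let $|e|=1$ and $0<\alpha<\pi/2$. Suppose that on a Borel set $E$ the bundle meets the cone $\{v:\langle v,e\rangle\ge|v|\cos\alpha\}$ only at $0$. Then for every compact $K$ in a certain full measure subset of $E$ there are smooth $w$ with $\|w\|_\infty$ arbitrarily small, $|\nabla w|\le1+\cot\alpha$ everywhere and $|\nabla w-e|\le\cot\alpha$ on $K$ (Lemmas~4.12 and~7.5).
\end{enumerate}

\begin{lem}\label{lem:ac}
If $\Phi\colon\R^N\to\R^k$ is Lipschitz and $d_V\Phi$ is onto almost everywhere on $E$, then $\Phi_*(\mu|_E)\ll\Leb_k$.
\end{lem}
\begin{proof}
Let $f\colon\R^k\to\R$ be Lipschitz. At almost every $x\in E$, both $\Phi$ and $f\circ\Phi$ are differentiable along $V$, and $d_V\Phi$ has a linear right inverse $J$. Then $f(\Phi(x)+z)=f(\Phi(x+Jz))+o(|z|)$, so $f$ is differentiable at $\Phi(x)$. By \cite[Theorem~1.14]{DR16}, a measure with respect to which all Lipschitz functions are almost everywhere differentiable is absolutely continuous.
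\end{proof}

Taking linear $\Phi$ shows that $\dim V\le\hdim\mu$ almost everywhere.

\section{Proof of the predictable embedding theorem for prevalent observables}\label{sec:prev}

\subsection{The singular part}

\begin{lem}\label{lem:sep}
For a prevalent $h$ the following hold.
\begin{enumerate}[$(1)$]
\item For every cell $U$ of length $k$, the singular part of $\phi_*(\mu|_U)$ is singular to $\phi_*(\mu|_{U'})$.
\item For almost every $x$, the function $h$ is injective on $\{T^jx:j\ge0\}$.
\item In the setting of Lemma~\ref{lem:count}, for almost every $x$ we have $h\ne h(x)$ on $\Gamma(x)\setminus\{x\}$.
\end{enumerate}
Assertions $(2)$ and $(3)$ also hold for a generic $h$, in $\Lip(X)$ or in $C^1(X)$.
\end{lem}
\begin{proof}
Let $Z$ be a Lebesgue-null set carrying the singular part of $\phi_*(\mu|_U)$. Fubini's theorem gives $\phi_*(\mu|_{U'})(Z+a)=0$ for almost every $a\in\R^k$. By \eqref{eq:shift}, this proves (1).

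By the Lusin--Novikov theorem, the relation $x'\in\Gamma(x)$ is covered by countably many graphs of Borel maps. So for (2) and (3) it suffices to show, for Borel maps $\vartheta,\vartheta'\colon X\to X$, that typically
\[
\mu\{x:\vartheta x\ne\vartheta'x,\ h(\vartheta x)=h(\vartheta'x)\}=0.
\]
If $\vartheta x\in B$ and $\vartheta'x\notin2B$, then $h+a\psi_B$ takes equal values at these points for only one $a$. This gives prevalence. The displayed measure is upper semicontinuous in $h$, so it vanishes on a dense $G_\delta$ set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prev}$(a)$--$(b)$]
By Lemma~\ref{lem:sep}(1), almost no pair $(x,x')$ with $\phi(x)\in Y^s$ lies in a set $U\times U'$ with $U$ of length $k$. Take a $\rho$-typical pair with $\phi(x)\in Y^s$.

If $x,\ldots,T^{k-1}x$ are distinct, then the two orbit segments of length $k$ meet. Hence $T^{k-1}x'$ lies in the forward orbit of $x$. Since $h(T^{k-1}x')=h(T^{k-1}x)$, Lemma~\ref{lem:sep}(2) gives $T^{k-1}x'=T^{k-1}x$.

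Otherwise $T^px=T^qx$ for some $q<p<k$. Then $h(T^px')=h(T^qx')$, so $T^px'=T^qx'$ by Lemma~\ref{lem:sep}(2), and
\[
h(T^kx)=h(T^{k-p+q}x)=h(T^{k-p+q}x')=h(T^kx').
\]
In both cases $h(T^kx)=h(T^kx')$, which proves (a).

For (b), let $P_p$ be the set of points of minimal period $p<k$, and let $P_k$ be the rest of $X$. By Lemma~\ref{lem:sep}(2), for almost every $x$ the vector $\phi(x)$ determines which $P_p$ contains $x$. It remains to show that $\phi_{h,p}$ is almost surely injective on $P_p$. Apply Lemma~\ref{lem:sep}(1) to $\mu|_{P_p}$, with $p$ in place of $k$. The image measure is singular, and almost every $x\in P_p$ has $p$ distinct initial iterates. So almost every pair in a common fibre satisfies $x'\in\Gamma(x)$ and $h(x')=h(x)$. By Lemma~\ref{lem:sep}(3), $x'=x$.
\end{proof}

\subsection{The absolutely continuous part}

\begin{lem}\label{lem:dirac}
In the setting of Lemma~\ref{lem:count}, suppose $\mu(\Per_p)=0$ for $p\le k$. For a prevalent $h$, the measure $\mu_y$ is a Dirac mass at $\nu$-almost every predictable point $y$.
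\end{lem}
\begin{proof}
Let $U$ be a cell of length $k+1$. Adding $a\psi_{B_k}$ to $h$ does not change $\phi$ on $U\cup U'$, so it does not change the null sets of $\rho|_{U\times U'}$. It adds $a$ to $h(T^kx)-h(T^kx')$ on $U\times U'$. Hence, for all but countably many $a$, this difference is nonzero almost everywhere on $U\times U'$. So for a prevalent $h$, almost no pair over a predictable point lies in any such $U\times U'$. Almost every such pair therefore has $x'\in\Gamma(x)$, and Lemma~\ref{lem:sep}(3) applies.
\end{proof}

The next proof follows Besicovitch's method of conical densities, see \cite[Chapter~18]{Mat95}.

\begin{lem}\label{lem:planar}
Let $\lambda$ be a finite compactly supported measure on $\R^2$, with coordinates $(u,v)$, and let $\pi_t=v+tu$. Let $A_t$ be the set of $z\in\R$ at which $(\pi_t)_*\lambda$ has a positive finite density and the conditional measures on shrinking strips converge to a Dirac mass $\delta_{p_t(z)}$. For almost every $t$, the function $f_t=u\circ p_t$ is approximately differentiable almost everywhere on $A_t$.
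\end{lem}
\begin{proof}
Fix $p\in\R^2$ and let $G_p=\{t:p\in p_t(A_t)\}$. For $q$ with $u(q)\ne u(p)$ define $\tau(q)$ by $\pi_{\tau(q)}q=\pi_{\tau(q)}p$, so that $|\pi_tq-\pi_tp|=|t-\tau(q)|\,|u(q)-u(p)|$. The set function
\[
\Psi_p(I)=\sup_{R>0}R^{-1}\lambda\{q:0<|u(q)-u(p)|\le R,\ \tau(q)\in I\}
\]
is countably subadditive. For $t\in G_p$ the density at $\pi_tp$ is finite, so $\Psi_p([t-s,t+s])\le M(t)s$ for all $s>0$, with $M(t)<\infty$. Moreover, for $t\in G_p$ and $\gamma>0$, convergence to $\delta_p$ gives
\[
\lambda\{q:|u(q)-u(p)|\ge\gamma,\ |\tau(q)-t|\le s\}=o(s).
\]
A measure on $\R$ with zero density at all points of a set vanishes on that set. Hence $\Psi_p(G_p)=0$.

Let $K\subset G_p$ be a compact set on which $M(t)\le M$, and let $t\in K$ be a density point. Each component $I$ of $[t-s,t+s]\setminus K$ has an endpoint in $K$, so $\Psi_p(I)\le M|I|$. Summing, we get
\begin{equation}\label{eq:cone}
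\Psi_p([t-s,t+s])=o(s).
\end{equation}
This holds for almost every $t\in G_p$. By Fubini's theorem, for almost every $t$ it holds with $p=p_t(z)$ for almost every $z\in A_t$. Fix such $t$.

Up to a null set, $A_t$ is a countable union of compact sets $A$ with the following properties, for some $c,s_0>0$. On $A$ the function $f_t$ is continuous and the density is at least $c$, and $\Psi_p([t-s,t+s])\le cs/10$ for $s\le s_0$ and $p\in p_t(A)$. Let $J$ be a compact interval with $|A\cap J|>|J|/2$. Let $R$ be the oscillation of $f_t$ on $A\cap J$, attained at $z_1,z_2$, and suppose $R\ge2|J|/s_0$. Put $s=2|J|/R$. Each $z\in A\cap J$ satisfies $R/2\le|f_t(z)-f_t(z_i)|\le R$ for some $i$. Then $|\tau(p_t(z))-t|\le s$, where $\tau$ is taken relative to $p_t(z_i)$. Consequently
\[
c|J|/2<\lambda(p_t(A\cap J))\le2R\cdot cs/10=2c|J|/5,
\]
a contradiction. Thus $R<2|J|/s_0$. So $f_t|_A$ is pointwise Lipschitz at density points of $A$, and Stepanov's theorem \cite[3.1.8]{Fed69} applies.
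\end{proof}

\begin{prop}\label{prop:rect}
Let $E$ be the set of $x$ such that $x,\ldots,T^{k-1}x$ are distinct, $\phi(x)\notin Y^s$ and $\mu_{\phi(x)}=\delta_x$. For a prevalent $h$, the set $T^{k-1}E$ is $k$-rectifiable after removing a $\mu$-null set from $E$.
\end{prop}
\begin{proof}
Fix a cell $U$ of length $k$. Let $A$ be the set of $z=(z_0,\ldots,z_{k-1})$ at which $\phi_*(\mu|_U)$ has a positive finite density and the conditional measure of $\mu|_U$ is a Dirac mass $\delta_{F(z)}$. Then $F(A)$ contains almost all of $E\cap U$, and $F$ takes Lebesgue-null sets to $\mu$-null sets.

Fix $j<k$ and $i\le N$, and perturb $h$ by $t\,x_i\psi_{B_j}$. On $U$ only the $j$-th coordinate of $\phi$ changes. Disintegrate $\mu|_U$ over the remaining coordinates $\zeta\in\R^{k-1}$. Let $\lambda^\zeta$ be the image of the conditional measure under $x\mapsto((T^jx)_i,h(T^jx))$. It does not depend on $t$, and the perturbed $j$-th coordinate is the composition of this map with $\pi_t$.

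By uniqueness of disintegration, for each $t$ and almost every $\zeta$, the slice of $A$ over $\zeta$ is contained, up to length zero, in the set $A_t$ associated with $\lambda^\zeta$, and $(T^jF)_i=f_t$ there. Lemma~\ref{lem:planar} and Fubini's theorem show that for almost every $t$, the function $(T^jF)_i$ has an approximate partial derivative in $z_j$ almost everywhere on $A$. So for a prevalent $h$ this holds for all $i$ and $j$.

Since $T^{k-1}F$ is a Lipschitz function of $T^jF$, it too has an approximate partial derivative in $z_j$ almost everywhere, for every $j$. By \cite[3.1.4, 3.1.8]{Fed69}, a measurable map with all approximate partial derivatives almost everywhere is Lipschitz on each of countably many sets covering almost all of its domain.
\end{proof}

\begin{lem}\label{lem:pull}
Suppose that $T$ is bi-Lipschitz or $\mu$ is invariant. If $E$ is Borel and $T^{k-1}E$ is $k$-rectifiable (respectively, $\mH^k$-null), then so is $E$ after removing a $\mu$-null set.
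\end{lem}
\begin{proof}
The bi-Lipschitz case is clear. Both classes of sets are closed under countable unions and Lipschitz images. So the relevant class contains a $\sigma$-compact set $R\subset X$ of maximal measure with $TR\subset R$. By maximality $\mu(T^{k-1}E\setminus R)=0$. By invariance, $E\subset T^{-(k-1)}R=R$ up to null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prev}$(c)$]
The set $E$ of Proposition~\ref{prop:rect} satisfies $\mu|_E\ll\mH^k$, because $\phi$ is Lipschitz and $\phi_*(\mu|_E)\ll\Leb_k$. By that proposition and Lemma~\ref{lem:pull}, $\mu|_E$ is carried by a $k$-rectifiable set. Hence $\mu(E)=0$, and Lemma~\ref{lem:dirac} gives the claim.
\end{proof}

\subsection{The criterion}

\begin{lem}\label{lem:overlap}
Under the assumptions of Lemma~\ref{lem:dirac}, let $h$ be a Lipschitz observable with $\nu^a\ne0$. Then for some cell of length $k+1$ and all $a$ in a nonempty open subset of $\R^{k+1}$, the observable $h_a$ is not almost surely $k$-predictable.
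\end{lem}
\begin{proof}
The restriction $\mu'$ of $\mu$ to $\phi^{-1}(\R^k\setminus Y^s)$ is nonzero and has no atoms, so it vanishes on each $\Gamma(x)$. Hence $\mu'(U)\mu'(U')>0$ for some cell of length $k+1$. Both $\phi_*(\mu|_U)$ and $\phi_*(\mu|_{U'})$ then have nonzero absolutely continuous parts. By Steinhaus' theorem and \eqref{eq:rho}--\eqref{eq:shift}, the measure $\rho$ corresponding to $h_a$ charges $U\times U'$ for an open set of $(a_0,\ldots,a_{k-1})$. If also $a_k>2\|h\|_\infty$, then $h_a(T^kx)\ne h_a(T^kx')$ on $U\times U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Theorem~\ref{thm:prev}(b) gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear. Assume (ii). By Fubini's theorem, a prevalent $h$ has the property that for every cell of length $k+1$, the observable $h_a$ is almost surely $k$-predictable for almost every $a$. Lemma~\ref{lem:overlap} gives (iii).

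Suppose $\mu$ has a $k$-rectifiable part. Take a compact subset $K$ of a cell of length $k$, with $0\ne\mu|_K\ll\mH^k$, which is bi-Lipschitz equivalent to a subset of $\R^k$ \cite[3.2.18]{Fed69}. By the area formula and \cite[3.2.2]{Fed69}, $K$ splits into countably many sets on which $T^{k-1}$ is bi-Lipschitz and a set with $\mH^k$-null image. The latter is $\mu$-null by Lemma~\ref{lem:pull}. So we may assume that $T^{k-1}$, and hence each $T^j$ with $j<k$, is bi-Lipschitz on $K$. Prescribing $h$ on the disjoint compact sets $T^jK$, we can make $\phi|_K$ bi-Lipschitz. This persists on an open set of observables, and there $\nu^a\ne0$. So (iii) fails.

Conversely, let $\mu$ have no $k$-rectifiable part and be carried by Borel sets $E_n$ with $\mH^k(E_n)<\infty$. Take $h$ satisfying Proposition~\ref{prop:rect} for all the measures $\mu|_{E_n\cap B}$, with $B$ a rational ball. By Eilenberg's inequality \cite[2.10.25]{Fed69}, Lebesgue-almost every fibre of $\phi|_{E_n}$ is finite. Each point of a finite fibre is isolated in it by a rational ball. So if $\nu^a\ne0$, then for one of the measures $\mu|_{E_n\cap B}$ the set $E$ of Proposition~\ref{prop:rect} has positive measure. As in the proof of Theorem~\ref{thm:prev}(c), this yields a $k$-rectifiable part of $\mu$, a contradiction.
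\end{proof}

\section{Proof of the predictable embedding theorem for generic observables}\label{sec:gen}

We need to make an image measure nearly singular by a perturbation with small derivative. A single oscillation makes it only slightly more singular. We therefore use many oscillations, arranged so that each has almost no derivative on the bulk of the measure. This leaves room for the next one.

\begin{lem}\label{lem:flat}
Let $f\colon\R^N\to\R$ be $L$-Lipschitz and $\eta>0$. There is $w\in C^1(\R^N)$ with $\|w-f\|_\infty<\eta$ and $|\nabla w|\le2L+1$, such that $|\nabla w|\le|d_Vf|+\eta$ outside a set of $\mu$-measure less than $\eta$.
\end{lem}
\begin{proof}
Take $f_1$ from (V2), with a tolerance much smaller than $\eta$. Let $\xi$ be the component of $\nabla f_1$ orthogonal to $V$, and fix $\alpha$ close to $\pi/2$. Discarding a set of small measure, split $\{\xi\ne0\}$ into finitely many disjoint compact sets $K_i$ on which $|\xi|$ and $\xi/|\xi|$ are very close to constants $c_i\le\Lip(f_1)$ and $e_i$. We can arrange that (V3) applies to $K_i,e_i,\alpha$, giving functions $w_i$. Choose cutoffs $\chi_i$ with disjoint supports, equal to $1$ near $K_i$. If the norms $\|w_i\|_\infty$ are small enough, then $w=f_1-\sum c_i\chi_iw_i$ has the required properties.
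\end{proof}

For a finite measure $m$ supported in a ball $Q\subset\R^k$, let
\[
\mF(m)=\int\Big(\frac{dm^a}{d\Leb_k}\Big)^{1/2}d\Leb_k=\inf_p\frac12\Big(\int p\,dm+\int_Q\frac1p\,d\Leb_k\Big),
\]
where the infimum is over positive continuous functions $p$. This functional (the Hellinger affinity) is monotone and weak-$^*$ upper semicontinuous. Considering the set where the density exceeds $1$, we find a set $W$ with $\Leb_k(W)\le\mF(m)$ and $m(\R^k\setminus W)\le\mF(m)$.

\begin{prop}\label{prop:sing}
Let $\Phi\colon\R^N\to\R^k$ be Lipschitz, and let $\dim V(\mu,\cdot)<k$ on a Borel set $E$. For every small $\eps>0$ there are $g\in C_c^1(\R^N,\R^k)$ with $\|g\|_{C^1}\le C_N\eps$ and a Borel set $W$ with
\[
\Leb_k(W)<\eps,\qquad\mu\{x\in E:(\Phi+g)(x)\notin W\}<3\eps .
\]
\end{prop}
\begin{proof}
The number $L=\Lip(\Phi)+2$ bounds the Lipschitz constants of all the perturbations of $\Phi$ below. Their image measures are supported in a fixed ball, so they satisfy $\mF<D$ for a constant $D$. Take an $(\eps^2/L)$-dense set $e_1,\ldots,e_P$ in the unit sphere of $\R^k$, and put
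\[
\beta=\frac{\eps}{4(2L+1)},\qquad\kappa=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\beta\cos t}\,dt<1 .
\]
Choose $n$ with $\kappa^nD<\eps/(2P)$, and then $\eta>0$ with $2^{n+1}\eta<\eps/2$ and $nP\eta<\eps/2$.

\emph{Step 1: making the degenerate direction locally constant.}
At almost every $x\in E$ the map $d_V\Phi$ is not onto. So we can choose $i=i(x)$ measurably with $|d_V\langle\Phi,e_i\rangle|\le\eps^2$. Let $\xi(x)\colon\R^N\to\R^k$ equal $-e_i\,d_V\langle\Phi,e_i\rangle$ on $V$ and vanish on $V^\perp$. We realize $\xi$ approximately as a derivative, as in \cite{Alb91}.

Discard a set of measure less than $\eps/2$ so that $\xi$ is continuous on a compact subset of $E$. Take a fine cubical grid. After translating it, the concentric cubes shrunk by the factor $1-\eps/(2N)$ carry all the mass except at most $\eps/2$. On each cube which meets the compact set, at a point $x_0$ say, let $g^0(x)$ be $\xi(x_0)(x-x_0)$ times a cutoff equal to $1$ on the shrunken cube. Let $g^0=0$ elsewhere. Then $\|g^0\|_{C^1}\le C_N\eps$. If the grid is fine enough, $\Phi^0=\Phi+g^0$ satisfies
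\[
|d_V\langle\Phi^0,e_i\rangle|\le\eta\quad\text{on }K^i,
\]
where $K^1,\ldots,K^P$ are disjoint compact sets covering $E$ up to measure $2\eps$. Give them disjoint open neighbourhoods.

\emph{Step 2: the oscillations.}
Fix one set $K=K^i$, with neighbourhood $O$ and vector $e=e_i$. For $s\le n$ we construct $g_s\in C_c^1(O)$ and compact $K_s\subset K$ such that
\begin{gather*}
\|g_s\|_\infty,\ \|\nabla g_s\|_\infty<\eps,\qquad\mu(K\setminus K_s)\le s\eta,\qquad|\nabla g_s|\le(2^{s+1}-2)\eta\ \text{ on }K_s,\\
\mF(m_s)<\kappa^sD,\qquad\text{where }m_s=(\Phi^0+g_se)_*(\mu|_{K_s}).
\end{gather*}
Start with $g_0=0$ and $K_0=K$. Given $g_s$, take a cutoff $\chi$ equal to $1$ near $K_s$ and supported in $O\cap\{|\nabla g_s|<\eps/2\}$. The diffeomorphism $\Psi_r(z)=z+\beta r\sin(\langle z,e\rangle/r)e$ has Jacobian $1+\beta\cos(\langle z,e\rangle/r)$. By the change of variables formula and the Riemann--Lebesgue lemma,
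\[
\mF((\Psi_r)_*m_s)\to\kappa\mF(m_s)\quad\text{as }r\to0 .
\]
Fix $r$ so small that $\mF((\Psi_r)_*m_s)<\kappa^{s+1}D$, $r\|\nabla\chi\|_\infty<\eps/4$ and $\|g_s\|_\infty+r<\eps$. Apply Lemma~\ref{lem:flat} to $f=\langle\Phi^0,e\rangle+g_s$, with a tolerance $\eta'\le\eta$, and put
\[
g_{s+1}=g_s+\beta r\chi\sin(w/r).
\]
The choices of $\beta$ and $r$ give the two uniform bounds. On a compact set $K_{s+1}\subset K_s$, which misses measure at most $\eta$, we have $|\nabla w|\le|\nabla g_s|+2\eta$. There $|\nabla g_{s+1}|\le2|\nabla g_s|+2\eta$, as required. On $K_s$, the map $\Phi^0+g_{s+1}e$ is within $\eta'$ of $\Psi_r\circ(\Phi^0+g_se)$. By semicontinuity and monotonicity, $\mF(m_{s+1})<\kappa^{s+1}D$ if $\eta'$ is small enough.

Finally, let $g$ be the sum of $g^0$ and the $P$ maps $g_ne$, which have disjoint supports. Let $W$ be the union of the $P$ sets associated with the measures $m_n$. Then $\Leb_k(W)<\eps/2$, and the mass not mapped into $W$ is less than $2\eps+nP\eta+\eps/2<3\eps$.
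\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $U$ be a cell of length $k$ and $g=(g^0,\ldots,g^{k-1})\colon\R^N\to\R^k$ a $C^1$ map. Put
\[
\Lambda g=\sum_{j<k}\psi_{B_j}\cdot(g^j\circ T^{-j}),
\]
where $T^{-j}$ is extended to a Lipschitz map on $X$ if $T$ is not onto. Then $\Lambda g\in\mO$, $\|\Lambda g\|\le C_U\|g\|_{C^1}$ and $\phi_{\Lambda g,k}=g$ on $U$.

(iv)$\Rightarrow$(iii). Consider those $h$ for which there is an open set $W$ with $\Leb_k(W)<\eps$ and $\mu(U\setminus\phi^{-1}W)<3\eps$. They form an open subset of $\mO$. It is dense, by Proposition~\ref{prop:sing} applied to a Lipschitz extension of $\phi$, with the perturbation realized by $\Lambda$. Intersect these sets over all cells and over $\eps=2^{-n}$.

(iii)$\Rightarrow$(i). Mutual singularity of two measures is a $G_\delta$ condition in the weak-$^*$ topology. So the observables with $\phi_*(\mu|_U)\perp\phi_*(\mu|_{U'})$ form a $G_\delta$ set. It is dense: if $\nu_{h,k}$ is singular, then by the proof of Lemma~\ref{lem:sep}(1) this set contains $h_a$ for almost every $a$. Hence, for a generic $h$, $\rho$-almost every pair satisfies $x'\in\Gamma(x)$, and Lemma~\ref{lem:sep}(3) gives $x'=x$. So far we have used $\mu(\Per_p)=0$ only for $p<k$.

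(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). For a cell of length $k+1$, the map $(h,a)\mapsto h_a$ is continuous and open. By the Kuratowski--Ulam theorem, for a generic $h$ and every cell, $h_a$ is almost surely $k$-predictable for a dense set of $a$. Apply Lemma~\ref{lem:overlap}.

(iii)$\Rightarrow$(iv). Suppose $\dim V\ge k$ on a set of positive measure. There are a cell $U$, a set $E\subset U$ of positive measure, a linear map $J\colon\R^N\to\R^k$ and $c>0$ such that the $k$-th singular value of $J|_{V(\mu,x)}$ is at least $c$ for $x\in E$. For $h$ near $\Lambda J$, the map $\phi|_U$ extends to $J+g$ with $\Lip(g)<c$. By Lemma~\ref{lem:ac}, $\nu^a\ne0$ for all these $h$.
\end{proof}

\section{Generic diffeomorphisms -- proof of Theorem~\ref{thm:diff}}\label{sec:diff}

Given a coordinate function $f$ on $M$, we perturb $T$ and find a uniformly small function $u$, with bounded derivative, such that $du\approx df$ at most times along \emph{every} orbit. Such functions rule out any decomposition of an invariant measure along curves. We first solve the problem for sequences of linear maps, and then transfer the solution to $M$ along a tower. Let $d=\dim M\ge1$.

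\subsection{The linear model}
Fix $C\ge1$ and $\eps,\delta\in(0,1/2)$. Let $\Omega$ be the compact space of sequences $(A_j,\xi_j)_{j\in\Z}$, where $A_j\in GL(d,\R)$, $\|A_j^{\pm1}\|\le C$, and $\xi_j$ are covectors with $|\xi_j|\le1$. Let $\theta$ be the shift.

\begin{prop}\label{prop:linear}
There is $n$ with the following property. For every sequence in $\Omega$ there are bounded $C^1$ maps $g_j\colon\R^d\to\R^d$ and $u_j\colon\R^d\to\R$, $0\le j<n$, with $\sup\|Dg_j\|<\eps$ and $\sup|du_j|<2$, such that every orbit of
\[
y_{j+1}=A_j(y_j+g_j(y_j))
\]
satisfies $|du_j(y_j)-\xi_j|<\delta$ for all but at most $2\delta n$ indices $j<n$.
\end{prop}

To argue by induction we generalize the problem. Consider an ergodic invertible extension of an invariant measure on $\Omega$, and denote it by $(\Omega',\theta,m)$. A subscript $j$ denotes evaluation at $\theta^j\omega$. A \emph{state} is a pair $(P,\eta)$ of measurable fields of matrices and covectors with $\sup\|P\|<\eps$ and $\sup|\eta|<2$. A \emph{control} of length $n$ at $\omega$ is a sequence of bounded $C^1$ maps $g_j,u_j$, $0\le j<n$, with
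\begin{equation}\label{eq:adm}
\sup\|P_j+Dg_j\|<\eps,\qquad\sup|\eta_j+du_j|<2 .
\end{equation}
Its \emph{orbits} are the solutions of $y_{j+1}=A_j(y_j+P_jy_j+g_j(y_j))$. Let $\mL_n(\omega)$ be the least $l$ for which there are a control and $\delta'<\delta$ such that every orbit has $|\eta_j+du_j(y_j)-\xi_j|>\delta'$ for at most $l$ indices.

Controls can be concatenated, so $\mL_n$ is subadditive. It is an upper semicontinuous function of the data $(A_j,\xi_j,P_j,\eta_j)_{j<n}$. Indeed, a control is carried over to nearby data by linear changes of the variables $y_j$ close to the identity, and the strict inequalities survive. By Kingman's theorem, $\mL_n/n$ converges in $L^1(m)$ to a constant $\mL(P,\eta)$. The zero control shows that
\begin{equation}\label{eq:trivial}
\mL(P,\eta)\le m\{\eta\ne\xi\}.
\end{equation}
Put $B=A(I+P)$. A measurable field $\ell$ of nonzero covectors is \emph{invariant} if $\ell_{j+1}\circ B_j$ is a multiple of $\ell_j$. We write $v\otimes\ell$ for the map $y\mapsto\ell(y)v$.

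\begin{lem}\label{lem:split}
Let $\ell$ be invariant, let $v$ be a measurable vector field with $c=\ell(v)\in[0,1/2]$ and $\int c\,dm>0$, and let $b$ be a measurable function. Define
\[
I+P^\pm=(I+P)(I\pm v\otimes\ell),\qquad\eta^\pm=\eta\pm b\ell .
\]
If $(P^\pm,\eta^\pm)$ are states, then $\mL(P,\eta)\le\max_\pm\mL(P^\pm,\eta^+)$.
\end{lem}
\begin{proof}
We push orbits into slabs on which the dynamics is affine, and insert rescaled controls there. Fix smooth functions $\sigma,\tau,\chi$ on $\R$ as follows.
\begin{itemize}
\item $\sigma$ is odd, $2$-periodic and positive on $(0,1)$, with $|\sigma'|\le1$ and $\sigma(t)=(-1)^i(t-i)$ for $|t-i|\le1/5$, $i\in\Z$.
\item $\tau$ is $1$-periodic, with $|\tau'|\le1$ and $\tau'=1$ on $[-1/5,1/5]$.
\item $0\le\chi\le1$, $\supp\chi\subset(-1/5,1/5)$, and $\chi=1$ on $[-1/6,1/6]$.
\end{itemize}
Fix $\omega$, an integer $n'$ and a multiple $n$ of $n'$. Rescale $\ell_j$, and inversely $v_j$ and $b_j$, so that $\ell_{j+1}\circ B_j=\ell_j$. Choose points $p_j$ with $p_{j+1}=B_jp_j$ and $\ell_j(p_j)=1$. Split $[0,n)$ into blocks of length $n'$. On each block take optimal controls $g_j^\pm,u_j^\pm$ for the two states $(P^\pm,\eta^+)$. In the following sums over $i\in\Z$ the sign is that of $(-1)^i$. For small $r>0$ put
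\begin{align*}
g_j(y)&=\sigma(\ell_jy)(I+P_j)v_j+\sum_ir\chi(\ell_jy-i)\,g_j^\pm\Big(\frac{y-ip_j}r\Big),\\
u_j(y)&=b_j\tau(\ell_jy)+\sum_ir\chi(\ell_jy-i)\,u_j^\pm\Big(\frac{y-ip_j}r\Big).
\end{align*}
On the slab $|\ell_jy-i|\le1/5$ we have
\[
P_j+Dg_j=P_j^\pm+\chi Dg_j^\pm+O(r),\qquad\eta_j+du_j=\eta_j^++\chi\,du_j^\pm+O(r).
\]
Off the slabs, these quantities lie on the segments $[P_j^-,P_j^+]$ and $[\eta_j^-,\eta_j^+]$. By convexity, \eqref{eq:adm} holds for small $r$.

Call the set $|\ell_jy-i|<1/6$ the $i$-th \emph{core}. Suppose an orbit stays in one core during a block. Then $z_j=(y_j-ip_j)/r$ is an orbit of the inserted control, and $\eta_j+du_j(y_j)=\eta_j^++du_j^\pm(z_j)$.

Along any orbit, $t_j=\ell_j(y_j)$ satisfies $t_{j+1}=t_j+c_j\sigma(t_j)+O(r)$. As $n$ is fixed, for small $r$ the sequence $t_j$ stays within $1/100$ of a solution of the recursion without the error term. Such a solution is constant, or moves monotonically from an even integer towards a neighbouring odd one. It is within $1/7$ of one of these two integers except during a single interval of times. On that interval $\sum c_j\le C_0$, where $C_0$ depends only on $\sigma$. Let $J_n(\omega)$ be the largest length of an interval in $[0,n)$ with $\sum c_j\le C_0$. We have shown that
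\[
\mL_n(\omega)\le\sum_{0\le q<n/n'}\max_\pm\mL^\pm_{n'}(\theta^{qn'}\omega)+J_n(\omega)+2n',
\]
where $\mL^\pm_{n'}$ refers to $(P^\pm,\eta^+)$. By the ergodic theorem, $J_n/n\to0$ almost everywhere. Divide by $n$, integrate, and let $n\to\infty$ and then $n'\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
For the state $(0,0)$, the functions $\mL_n$ are upper semicontinuous and subadditive on $\Omega$. By the semi-uniform subadditive ergodic theorem \cite[Theorem~A.3]{Mor13}, $\lim\frac1n\max\mL_n$ is the supremum of $\mL(0,0)$ over ergodic measures. So it suffices to show $\mL(0,0)\le\delta$ for each ergodic measure.

Lift the measure to an ergodic one on $\Omega\times O(d)$, where the dynamics acts on frames by orthonormalization. In the moving frame $A$ is lower triangular, and $\mL_n$ is unchanged. The Lyapunov exponents of a bounded lower triangular cocycle $B$ with bounded inverse are the numbers $\lambda_i=\int\log|B_{ii}|\,dm$.

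\emph{Step 1: separating the exponents.}
Suppose that $P$ is lower triangular and each of $\lambda_1,\ldots,\lambda_{i-1}$ differs from all the other exponents. The cocycle induced on the first $i$ coordinates has simple spectrum. By Oseledets' theorem it splits into invariant lines, one of which is spanned by the basis vector $e_i$. So there is an invariant covector field $\ell$, depending only on the first $i$ coordinates, with $\ell(e_i)=1$.

Apply Lemma~\ref{lem:split} with $b=0$ and $v=se_i/|\ell|$, for a small constant $s>0$. Both $P^\pm$ are lower triangular and within $2s$ of $P$. Only $\lambda_i$ changes, by the small nonzero amount $\int\log(1\pm s/|\ell|)\,dm$. So for small $s$ it becomes different from all the other exponents. After $d$ such steps, it remains to prove $\mL(P,0)\le\delta$ for finitely many states in which $B$ has simple spectrum.

\emph{Step 2: reaching the target.}
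Fix such a state. Oseledets' theorem gives a basis of invariant covector fields $\ell^1,\ldots,\ell^d$. Let $v^1,\ldots,v^d$ be the dual basis and $\Pi^i=v^i\otimes\ell^i$, so that $\sum\Pi^i=I$. Choose $Q$ such that $G=\{\max_i\|\Pi^i\|\le Q\}$ has measure greater than $1-\delta$, and take an integer $K>(d+1)Q$. Apply Lemma~\ref{lem:split} $Kd$ times along each branch, running cyclically through $i=1,\ldots,d$, with
\[
\ell=\ell^i,\qquad v=s\mathbf 1_Gv^i,\qquad b=K^{-1}\mathbf 1_G\,\xi(v^i).
\]
Multiplying $B$ on the right by $I\pm s\mathbf 1_G\Pi^i$ keeps all the fields $\ell^1,\ldots,\ell^d$ invariant. For small $s$, all the matrices $P$ that occur satisfy $\sup\|P\|<\eps$. Each cycle adds $K^{-1}\mathbf 1_G\xi$ to $\eta$, and all the covectors that occur have norm at most $1+(d+1)Q/K<2$. In every final state $\eta=\mathbf 1_G\xi$, so \eqref{eq:trivial} gives $\mL\le\delta$.
\end{proof}

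\subsection{A tower for all invariant measures}
Let $T$ be a $C^1$-diffeomorphism of $M$ with finitely many periodic points of each period. Such maps are dense by the Kupka--Smale theorem. Let $\mathcal A$ be the $T$-invariant algebra of Borel sets whose boundaries are null for every $T$-invariant measure. The following lemma is standard, see \cite{Lin95} for its first part.

\begin{lem}\label{lem:tower}
Every point has arbitrarily small open neighbourhoods in $\mathcal A$. Let $n\le n'$ and let $O$ be an open set containing all points of period at most $n'$. Then there is $Z\in\mathcal A$ such that $Z,\ldots,T^{n-1}Z$ are disjoint and, for every invariant probability $\mu$,
\[
\mu\Big(M\setminus\Big(O\cup\bigcup_{j<n}T^jZ\Big)\Big)\le n/n' .
\]
\end{lem}
\begin{proof}
For Lipschitz $q$ and $n_0<\dots<n_d$, the map $(q\circ T^{n_0},\ldots,q\circ T^{n_d})$ has a Lebesgue-null image in $\R^{d+1}$. Translating it by probes as in \eqref{eq:shift}, we see that for a prevalent $q$ the set $\{q=0\}$ contains no periodic point and meets each orbit at most $d$ times. By Poincar\'e recurrence it is null for all invariant measures. The sets $\{q<0\}$, for such $q$ close to $|x-p|^2-\gamma^2$, are the required neighbourhoods of $p$.

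Cover the compact set $Y=T^{-n'}(M\setminus O)$ by finitely many sets $U_i\in\mathcal A$, each disjoint from its first $n'$ iterates. Put $W_0=\emptyset$ and
\[
W_i=W_{i-1}\cup\Big(U_i\setminus\bigcup_{|j|\le n'}T^jW_{i-1}\Big).
\]
The last of these sets, $W$, is disjoint from its first $n'$ iterates, and $Y\subset\bigcup_{|j|\le n'}T^jW$. So every point outside $O$ has visited $W$ at most $2n'$ steps earlier. Let
\[
Z=\{T^{in}w:\ w\in W,\ 0\le in\le2n',\ T^jw\notin W\text{ for }0<j<(i+1)n\}.
\]
For a point of $T^jZ$ with $0\le j<n$, the time since the last visit to $W$ is $j$ modulo $n$. Hence these sets are disjoint. A point outside them and outside $O$ visits $W$ within the next $n-1$ steps, and $\mu(W)\le1/n'$.
\end{proof}

\subsection{Construction of the perturbation}
Let $f$ be the restriction to $M$ of a coordinate function of $\R^N$, so $|df|\le1$. Let $\mathcal U(f,\delta)$ be the set of $C^1$-diffeomorphisms for which there is $u\in C^1(M)$ with $\|u\|_\infty<\delta$, $|du|\le4$ and
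\[
\mu\{|du-df|\ge2\delta\}<5\delta\quad\text{for every invariant probability }\mu .
\]
This set is open. Indeed, the measure of a closed set is upper semicontinuous, and limits of invariant measures of converging maps are invariant.

\begin{prop}\label{prop:dense}
The set $\mathcal U(f,\delta)$ is dense for every $\delta\in(0,1/2)$.
\end{prop}
\begin{proof}
Take $T$ as in the previous subsection and a small $\eps>0$. Let $C$ bound $\|DT^{\pm1}\|$, take $n$ from Proposition~\ref{prop:linear}, and choose $n'\ge n/\delta$. Let $f_1=\Theta\circ f$, where $\Theta$ is smooth, $0\le\Theta'\le1$, $|\Theta(t)-t|<\delta/2$, and $\Theta'=0$ near the finitely many values of $f$ at points of period at most $n'$. Then $df_1=0$ on an open neighbourhood $O$ of those points. Take $Z$ from Lemma~\ref{lem:tower}.

\emph{Charts.}
For $x\in M$, let $A_j$ and $\xi_j$ represent $DT$ and $df_1$ at $T^jx$ in orthonormal bases, and take $g_j,u_j$ from Proposition~\ref{prop:linear}. Choose a chart $\kappa_0$ near $x$ whose derivative at $x$ is the identity in these bases. Define $C^1$ charts near $T^jx$ by $\kappa_{j+1}=A_j\circ\kappa_j\circ T^{-1}$. In these charts $T$ is exactly $A_j$. There is a neighbourhood $N_x$ of $x$ such that on $T^jN_x$, for $j<n$,
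\[
\|(D\kappa_j)^{\pm1}\|\le5/4,\qquad|\xi_j\circ D\kappa_j-df_1|<\delta/2 .
\]
Partition $Z$ into finitely many sets $Z_i\in\mathcal A$, each with closure in some $N_x$. For each $Z_i$ we use the charts and controls of that $x$.

\emph{The remainder.}
For open sets $Z_i'\Subset\inter Z_i$ consider the compact set
\[
R=M\setminus\Big(\bigcup_{i}\bigcup_{j<n}T^jZ_i'\ \cup\ \Big(O\setminus\bigcup_{j<n}T^j\overline Z\Big)\Big).
\]
As $Z_i'$ increases to $\inter Z_i$, the set $R$ decreases to a set of measure at most $\delta$ for every $T$-invariant probability. By compactness and upper semicontinuity, we can fix $Z_i'$ so that $\mu(R)<2\delta$ for all of them. The same bound then holds for the invariant probabilities of all maps uniformly close to $T$.

\emph{The perturbation.}
Choose open sets $Z_i''$ with $Z_i'\Subset Z_i''\Subset\inter Z_i$, and cutoffs supported in $\inter Z_i$ and equal to $1$ near $\overline{Z_i''}$. Let $\chi_j$ be the cutoff transported by $T^j$. For small $r>0$ and $j<n$, define $H$ and $\tilde u$ on $T^j(\inter Z_i)$, in the chart $\kappa_j$, by
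\[
H(y)=y+r\chi_j(y)g_j(y/r),\qquad\tilde u(y)=r\chi_j(y)u_j(y/r).
\]
Elsewhere let $H$ be the identity and $\tilde u=0$. For small $r$ the map $H$ is a $C^1$-diffeomorphism, within $O(r)$ of the identity, and its derivative is within $2\eps$ of that of the identity. Also $\|\tilde u\|_\infty=O(r)$ and $|d\tilde u|\le3$. Put
\[
S=T\circ H,\qquad u=f-f_1+\tilde u .
\]
Then $\|u\|_\infty<\delta$, $|du|\le4$ and $du-df=d\tilde u-df_1$. The last expression vanishes on $O\setminus\bigcup_{j<n}T^j\overline Z$.

For small $r$ and $j<n$ we have $T^jZ_i'\subset S^jZ_i''\subset T^j(\inter Z_i)$. Moreover, an $S$-orbit starting in $Z_i''$ stays for $n$ steps in the region where the cutoffs equal $1$. Read in the charts and divided by $r$, it is an orbit of the linear model. So $|du-df|\ge2\delta$ at no more than $2\delta n$ of these steps. For an $S$-invariant probability $\mu$ we obtain
\[
\mu\{|du-df|\ge2\delta\}\le\mu(R)+2\delta n\,\mu\Big(\bigcup_iZ_i''\Big)<4\delta,
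\]
because the $n$ levels of the tower are disjoint. Thus $S\in\mathcal U(f,\delta)$, and $S\to T$ in $C^1$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Let $T$ lie in the residual set $\bigcap_{i\le N}\bigcap_{m\ge3}\mathcal U(x_i,1/m)$ and let $\mu$ be invariant. Passing to subsequences, we get $u^i_m\in C^1(M)$ with $u^i_m\to0$ uniformly and $|du^i_m|\le4$, such that $du^i_m\to dx_i$ for all $i$ on a Borel set $M_0\subset M$ of full measure.

Let $\gamma$ be a Lipschitz curve in $M$. The derivatives $(u_m^i\circ\gamma)'$ are bounded and tend to zero weak-$^*$. They also tend to $\gamma_i'$ almost everywhere on $\gamma^{-1}(M_0)$. Hence $\gamma'=0$ almost everywhere on $\gamma^{-1}(M_0)$. Using the retraction of a tubular neighbourhood onto $M$, we conclude that $M_0$ meets every Lipschitz curve in $\R^N$ in a set of length zero.

Now if $\int\mH^1|_{E_t}\,dt\ll\mu$, then for almost every $t$ the set $E_t$ lies in $M_0$ up to length zero. So $\mH^1(E_t)=0$, and $V(\mu,x)=\{0\}$ almost everywhere.
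\end{proof}

\end{document}
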